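# A quantum Carlitz–McConnel theorem: Paley graphs and vertex-transitive graphs of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vertex-transitive graph of prime order has no quantum symmetry unless it is complete or empty. This settles a problem going back to Banica, Bichon and Chenevier. We also prove that no Paley graph, of any prime-power order, has quantum symmetry. Both results follow from a quantum version of the Carlitz–McConnel theorem: every cyclotomic scheme with at least two classes, over any finite field, has a classical quantum automorphism group. The proof constructs an invariant Latin square by reduction modulo the characteristic. It then recovers the tensor flip from that square, as one does from the multiplication and comultiplication of a Hopf algebra. As an application, Paley graphs and vertex-transitive graphs of prime order are determined by homomorphism counts from planar graphs.

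## 1. Introduction

A *magic unitary* on a finite set $V$ is a matrix $u=(u_{xy})_{x,y\in V}$ of projections in a unital $C^*$-algebra, with all row and column sums equal to $1$. Distinct entries in a row or column are then orthogonal. A graph or digraph with adjacency matrix $A$ has *no quantum symmetry* if every magic unitary commuting with $A$ has commuting entries. Equivalently, its quantum automorphism group [Ba] is its ordinary automorphism group. Our graphs and digraphs have no loops.

### Previous results

Complete and empty graphs on at least four vertices have quantum symmetry [Wa]. Every other vertex-transitive graph of prime order $p$ is a Cayley graph $\mathrm{Cay}(\mathbb F_p,S)$ with $\emptyset\ne S\subsetneq\mathbb F_p^\times$, apart from the complete and empty graphs with $p\le3$. Its *type* $k$ is the order of the group $\{a\in\mathbb F_p^\times:aS=S\}$. Such a graph was known to have no quantum symmetry in the following cases:

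* $p>6^{\varphi(k)}$, by Banica, Bichon and Chenevier [BBC];
* $k\le 8$, by Chassaniol [Cha];
* $p>(k-1)(k-2)+2$, or $k\le10$, or (by computer) $p\le250$, by Marashdeh [Ma].

The last paper, from September 2026, contains the strongest results I know of. It reduces the general problem to a "capture conjecture", which it leaves open.

The Paley graph $P_p$ has type $(p-1)/2$, so these results cover only finitely many Paley graphs. The known cases were $P_9$ [BB] and $P_p$ for primes $p\le241$ [Cha, Sch, Ma].

### New results

Let $q=p^n$, and let $E\le\mathbb F_q^\times$ have index $d$. For each coset $C$ of $E$ put $A_C(x,y)=[x-y\in C]$, where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. These matrices define the *cyclotomic scheme* of $E$.

For $d\ge2$, the theorem of Carlitz [Ca] and McConnel [Mc] says that the permutations preserving all $A_C$ are exactly the maps
$$x\mapsto ax^{p^i}+b,\qquad a\in E,\quad b\in\mathbb F_q,\quad p^i\equiv1\pmod d.$$
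We show that there are no further quantum permutations.

**Theorem A.** *Let $q$ be any prime power and $E$ any proper subgroup of $\mathbb F_q^\times$. Every magic unitary on $\mathbb F_q$ that commutes with all $A_C$ has commuting entries.*

**Theorem B.** *The following have no quantum symmetry:*

1. *every vertex-transitive graph or digraph of prime order that is neither complete nor empty;*
2. *every Paley graph and every Paley tournament, and more generally $\mathrm{Cay}(\mathbb F_q,E)$ whenever the index $d\ge2$ of $E$ divides $p-1$.*

Some condition on $d$ is needed in (2). For example, $q=16$ and $d=3$ give the Clebsch graph, which has quantum symmetry (see [Sch]).

Part (1) gives a quantum version of Burnside's theorem on permutation groups of prime degree. Write $J$ for the all-ones matrix.

**Corollary C.** *Let $\mathbb G\subseteq S_p^+$ be a quantum permutation group of prime degree that contains a $p$-cycle. Then either $\mathbb G$ is a classical subgroup of $\mathrm{AGL}(1,p)$, or $\mathbb G$ is doubly transitive, meaning that the scalar matrices commuting with its magic unitary are spanned by $I$ and $J$.*

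Graphs $X,Y$ are *quantum isomorphic* if $A_XP=PA_Y$ for some magic unitary $P$ over a nonzero $C^*$-algebra. Mančinska and Roberson [MR] proved that this holds exactly when every planar graph has equally many homomorphisms to $X$ and to $Y$.

**Theorem D.** *Let $X$ be a Paley graph or a vertex-transitive graph of prime order. Every graph quantum isomorphic to $X$ is isomorphic to $X$. Equivalently, $X$ is determined by homomorphism counts from planar graphs.*

### Method and credit

Chirvasitu [Chi] proves that the quantum symmetries of a Hopf algebra are classical. His key observation is that the flip can be built from the structure maps using only composition and tensor product, through the identity (see also [Sc])
$$\text{flip}=(\mu\otimes\mu)(S\otimes\Delta\mu\otimes S)(\Delta\otimes\Delta).$$
For a group, this identity uses only multiplication and the two divisions. It therefore works for any Latin square (Lemma 2.2). The same diagram appears in Marashdeh's assembly lemma for prime-order circulants, and he singled out the midpoint of two vertices as the object to construct [Ma].

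The new step is to prove that an invariant Latin square exists. We reduce the invariant functions of three variables modulo $p$. They give an algebra of functions on $\{0,\dots,q-1\}$ that is closed under reversal and the binomial transform (§3). A computation with base-$p$ digits shows that this algebra contains a geometric progression (§§4–5). The progression lifts to an invariant Latin square in characteristic zero.

Studying permutation groups through invariant functions in characteristic $p$ goes back to Wielandt [Wi]. The Jacobi sums in §5 are familiar from Terwilliger algebras of cyclotomic schemes [IIY]. No computer calculation is used.

## 2. Invariant functions and the flip

Fix a magic unitary $u$ on $V$. Call $f:V^3\to\mathbb C$ *invariant* if
$$\sum_{a,b,c}f(a,b,c)\,u_{xa}u_{yb}u_{zc}=f(x,y,z)\,1\qquad\text{for all }x,y,z.\tag{2.1}$$
Let $\mathcal I$ be the complex span of the real-valued invariant functions. Define an associative product by
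$$(f*g)(x,y,z)=\sum_w f(x,w,z)\,g(w,y,z).$$

**Lemma 2.1.** *The space $\mathcal I$ is closed under $*$ and under all permutations of the three variables. It contains $1$ and $[x=y=z]$. It contains $A(x,z)A'(y,z)$ whenever $A,A'$ are linear combinations of real matrices commuting with $u$.*

*Proof.* Multiply (2.1) on the left by $u_{xa}$, for fixed $a$, and sum over $x$. This gives
$$\sum_{b,c}f(a,b,c)\,u_{yb}u_{zc}=\sum_x f(x,y,z)\,u_{xa}.\tag{2.2}$$
Multiplying on the right by $u_{zc}$, for fixed $c$, gives
$$\sum_b f(a,b,c)\,u_{yb}u_{zc}=\sum_x f(x,y,z)\,u_{xa}u_{zc}.\tag{2.3}$$
Conversely, multiplying (2.3) on the left by $u_{xa}$ and summing over $a,c$ gives (2.1). So the three conditions are equivalent.

If $f$ and $g$ satisfy (2.3), then
$$
\begin{aligned}
\sum_{b,v}f(a,v,c)g(v,b,c)\,u_{yb}u_{zc}
&=\sum_{v,w}f(a,v,c)g(w,y,z)\,u_{wv}u_{zc}\\
&=\sum_{w,x}f(x,w,z)g(w,y,z)\,u_{xa}u_{zc}.
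\end{aligned}
$$
Thus $f*g$ is invariant.

Multiplying (2.2) on the right by $u_{xa}$ and summing over $a$ gives $\sum f(a,b,c)u_{yb}u_{zc}u_{xa}=f(x,y,z)1$. So invariance is preserved by rotating the variables. For real $f$, taking adjoints in (2.1) shows that it is also preserved by reversing them.

The functions $1$ and $[x=y=z]$ are invariant by the magic unitary relations. If $A$ commutes with $u$, then $uAu^*=A$, so $(x,y,z)\mapsto A(x,y)$ is invariant. Finally,
$$A(x,z)A'(y,z)=A(x,z)*[x=y=z]*A'(y,z).\qquad\blacksquare$$

A *Latin square* is a subset of $V^3$ such that any values of any two coordinates extend to exactly one of its elements.

**Lemma 2.2 (flip recovery).** *If the indicator function of a Latin square lies in $\mathcal I$, then the entries of $u$ commute.*

*Proof.* Let $u^{\otimes k}$ be the unitary matrix with entries $u_{x_1a_1}\cdots u_{x_ka_k}$. Call a linear map $\Phi:(\mathbb C^V)^{\otimes k}\to(\mathbb C^V)^{\otimes l}$ an *intertwiner* if $\Phi u^{\otimes k}=u^{\otimes l}\Phi$. Intertwiners are closed under composition, tensor product and adjoint.

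Equation (2.2) says that $e_a\mapsto\sum_{b,c}f(a,b,c)\,e_b\otimes e_c$ is an intertwiner. In particular $\Delta:e_x\mapsto e_x\otimes e_x$ is one.

Write the Latin square as $\{(x,y,x\circ y)\}$. Permuting its coordinates and taking adjoints gives intertwiners $\mu,\alpha,\beta$ with
$$\mu(e_x\otimes e_y)=e_{x\circ y},\qquad \alpha(e_x\otimes e_{x\circ y})=e_y,\qquad \beta(e_{x\circ y}\otimes e_y)=e_x.$$
The intertwiner
$$(\alpha\otimes\beta)(\mathrm{id}\otimes\Delta\mu\otimes\mathrm{id})(\Delta\otimes\Delta)$$
sends $e_x\otimes e_y$ to $e_y\otimes e_x$. So the flip commutes with $u^{\otimes2}$, which says that $u_{xa}u_{yb}=u_{yb}u_{xa}$ for all indices. ∎

## 3. Reduction modulo $p$

In §§3–5 we take $V=\mathbb F=\mathbb F_q$, and $E$ and $u$ are as in Theorem A. We use the convention $0^0=1$. Put
$$\mathcal K=\{0,\,|E|,\,2|E|,\,\dots,\,d|E|=q-1\}.$$

Let $\mathcal O\subset\mathbb C$ be the localization of $\mathbb Z[e^{2\pi i/(q-1)}]$ at a prime above $p$. It is a discrete valuation ring with maximal ideal $p\mathcal O$. Its residue field has $q$ elements, and we identify it with $\mathbb F$. Let $\omega:\mathbb F^\times\to\mathcal O^\times$ be the Teichmüller character, so that $\omega(x)$ reduces to $x$. Set $\omega(0)=0$.

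Let $\Lambda$ be the $\mathcal O$-algebra, under $*$, of functions $f:\mathbb F^3\to\mathcal O$ with
$$f(ax+b,\,ay+b,\,az+b)=f(x,y,z)\qquad(a\in\mathbb F^\times,\ b\in\mathbb F).$$
Put $T=\Lambda\cap\mathcal I$. Since $\mathcal I$ is a complex vector space, the finitely generated $\mathcal O$-module $\Lambda/T$ is torsion-free, hence free.

Let $\overline T$ be the space of functions $\mathbb F^3\to\mathbb F$ obtained by reducing elements of $T$ modulo $p$. By Lemma 2.1, it contains the constants and is closed under $*$ and under permutations of the variables.

Write $s=x-z$ and $t=y-z$. For $\phi:\{0,\dots,q-1\}\to\mathbb F$ define
$$\langle\phi\rangle(x,y,z)=\sum_{j=0}^{q-1}\phi(j)\,s^jt^{q-1-j},\qquad W=\{\phi:\langle\phi\rangle\in\overline T\}.$$
Define the *reversal* and the *binomial transform* by
$$R\phi(j)=\phi(q-1-j),\qquad B\phi(j)=\sum_{i=0}^j(-1)^i\binom ji\phi(i).$$
Both are involutions. Let $\delta_k$ be the indicator function of $\{k\}$.

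**Lemma 3.1.** *The $\mathbb F$-vector space $W$ is closed under pointwise multiplication, $R$ and $B$. It contains $\delta_k$ for every $k\in\mathcal K$, and it contains $1=B\delta_0$.*

*Proof.* The sum $\sum_{w\in\mathbb F}w^l$ is $-1$ if $l$ is a positive multiple of $q-1$, and is $0$ for all other $l\ge0$. Hence
$$\langle\phi\rangle*\langle\psi\rangle=\sum_{i,j}\phi(i)\psi(j)\,s^it^{q-1-j}\sum_w w^{q-1-i+j}=-\langle\phi\psi\rangle-\phi(0)\psi(q-1).$$
Since $\overline T$ contains the constants, $W$ is closed under multiplication.

Exchanging $x$ and $y$ turns $\langle\phi\rangle$ into $\langle R\phi\rangle$.

Exchanging $x$ and $z$ replaces $(s,t)$ by $(-s,t-s)$. We have $(1+X)^q=1$ in $\mathbb F_p[X]/(X^q)$, so for $0\le i,l<q$,
$$\binom{q-1-i}{l}\equiv\binom{-1-i}{l}=(-1)^l\binom{i+l}{i}\pmod p.\tag{3.1}$$
Therefore
$$(-s)^i(t-s)^{q-1-i}=\sum_{j=i}^{q-1}(-1)^i\binom ji s^jt^{q-1-j},$$
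and this exchange turns $\langle\phi\rangle$ into $\langle B\phi\rangle$.

For $k\in\mathcal K$, the matrix $\big(\omega(x-z)^k\big)_{x,z}$ is a linear combination of $I$ and the $A_C$. The same holds for the exponent $q-1-k$. By Lemma 2.1,
$$\omega(x-z)^k\,\omega(y-z)^{q-1-k}\in T.\tag{3.2}$$
Its reduction is $\langle\delta_k\rangle$. ∎

**Lemma 3.2 (lifting).** *Suppose that $W$ contains $j\mapsto\lambda^j$ for some $\lambda\in\mathbb F\setminus\{0,1\}$. Then $\sigma=[\,y-z=\lambda(x-z)\,]$ lies in $T$, and the entries of $u$ commute.*

*Proof.* By (3.1) with $i=0$, the function $\phi(j)=\lambda^j$ has $\langle\phi\rangle=(t-\lambda s)^{q-1}$. So $\sigma\in\Lambda$ reduces to $1-\langle\phi\rangle\in\overline T$. That is, $\sigma\in T+p\Lambda$.

Regard elements of $\Lambda$ as functions of $(s,t)$. For $f\in\Lambda$,
$$(\sigma*f)(s,t)=f(\lambda s,t)=f(s,\lambda^{-1}t)=(f*\sigma)(s,t).$$
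So $\sigma$ is central in $\Lambda$. Also $\sigma^{*q}=\sigma$, since $\lambda^q=\lambda$.

Suppose that $\sigma+p^Nf\in T$ with $N\ge1$ and $f\in\Lambda$. Its $q$-th power lies in $T$. By the binomial theorem this power is congruent to $\sigma$ modulo $p^{N+1}\Lambda$. By induction, the image of $\sigma$ in the free module $\Lambda/T$ is divisible by every power of $p$. Hence it is zero, and $\sigma\in T$.

Since $\lambda\neq0,1$, the equation $y=\lambda x+(1-\lambda)z$ defines a Latin square. Apply Lemma 2.2. ∎

It remains to find such a geometric progression in $W$.

### Digits

Write $j=\sum_{r=0}^{n-1}j_rp^r$ with digits in $D=\{0,\dots,p-1\}$. We identify $D$ with $\mathbb F_p$ and read the positions $r$ modulo $n$. A cyclic shift of the digits is multiplication by $p$ modulo $q-1$, so it preserves $\mathcal K$.

A *product function* is a function $j\mapsto\prod_r\phi_r(j_r)$. Define $R$ and $B$ for functions on $D$ by the same formulas, with $p$ in place of $q$. In $\mathbb F$ we have $(-1)^i=\prod_r(-1)^{i_r}$, and Lucas' theorem gives $\binom ji=\prod_r\binom{j_r}{i_r}$. Thus **multiplication, $R$ and $B$ act on product functions factor by factor**.

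On $D$, write $\delta_*=\delta_{p-1}$. Then
$$R\phi(j)=\phi(-1-j),\qquad B\delta_c=(-1)^c\binom jc.$$
In particular $B\delta_0=1$, $B\delta_1=-j$ and $B\delta_*=\delta_*$.

## 4. Proof of Theorem A in odd characteristic

Let $p$ be odd. We show that $j\mapsto(-1)^j$ lies in $W$.

All functions in this section take values in $\mathbb F_p$. Thus $\phi^{p-1}$ is the indicator of the support of $\phi$, and $\phi^{p-2}$ equals $1/\phi$ on the support and $0$ elsewhere.

For a set $Z$ of positions, put $f_Z(j)=\prod_{r\in Z}(1+j_r)$.

**Step 1.** *If $k\in\mathcal K$ and $Z(k)=\{r:1\le k_r\le p-2\}$, then $f_{Z(k)}\in W$.*

Starting from $\delta_k$, we construct nine product functions in $W$. The table gives the factor at position $r$, as a function of $j\in D$, up to a nonzero scalar.

| function | $k_r=a\in\{1,\dots,p-2\}$ | $k_r=0$ | $k_r=p-1$ |
|---|---|---|---|
| $\phi_1=B\delta_k$ | $\binom ja$ | $1$ | $\delta_*$ |
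| $\phi_2=\phi_1^{p-1}$ | $[j\ge a]$ | $1$ | $\delta_*$ |
| $\phi_3=B\phi_2$ | $\binom{j-1}{a-1}[j\ge a]$ | $\delta_0$ | $\delta_*$ |
| $\phi_4=\phi_1\phi_3^{p-2}$ | $j\,[j\ge a]$ | $\delta_0$ | $\delta_*$ |
| $\phi_5=R\phi_4$ | $(1+j)\,[j\le p-1-a]$ | $\delta_*$ | $\delta_0$ |
| $\phi_6=\phi_5^{p-1}\cdot B\phi_5$ | $\delta_0-\delta_1$ | $\delta_*$ | $\delta_0$ |
| $\phi_7=RB\phi_6$ | $j$ | $\delta_0$ | $1$ |
| $\phi_8=\phi_7\cdot B\phi_7$ | $\delta_1$ | $\delta_0$ | $\delta_0$ |
| $\phi_9=RB\phi_8$ | $1+j$ | $1$ | $1$ |

Three rows need comment.

* Row 3 uses $\sum_{i=a}^j(-1)^i\binom ji=(-1)^a\binom{j-1}{a-1}$ for $j\ge a$.
* Row 4 uses $\binom ja\big/\binom{j-1}{a-1}=j/a$ for $a\le j\le p-1$.
* In row 6, $B\phi(j)$ depends only on $\phi(0),\dots,\phi(j)$. So on the interval $0\le j\le p-1-a$, the transform of $(1+j)[j\le p-1-a]$ agrees with $B(1+j)=\delta_0-\delta_1$. This interval contains $0$ and $1$, and it is exactly the support of the factor of $\phi_5$.

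The last row is $f_{Z(k)}$, up to a nonzero scalar.

**Step 2.** *The function $\prod_{r=0}^{n-1}(1+j_r)$ lies in $W$.*

The function $Bf_Z$ has factor $\delta_0-\delta_1$ on $Z$ and $\delta_0$ elsewhere. Comparing factors gives
$$Bf_{Z\cap Z'}=(Bf_Z)^2\cdot Bf_{Z'},\qquad f_{Z\cup Z'}=f_Z\,f_{Z'}\,f_{Z\cap Z'}^{\,p-2}.$$
So the sets $Z$ with $f_Z\in W$ are closed under intersection, and hence under union. It suffices to show that the sets $Z(k)$ cover all positions.

Take $k=\lfloor d/2\rfloor\,|E|$. Since $d\ge2$, we have $(q-1)/3\le k\le(q-1)/2$. As $p\ge3$ and $k$ is an integer, this gives $p^{n-1}\le k<(p-1)p^{n-1}$. So $n-1\in Z(k)$. The cyclic shifts of $k$ cover the other positions.

**Step 3.** *For every $\phi:D\to\mathbb F_p$, the function $\prod_r\phi(j_r)$ lies in $W$.*

Let $M$ be the set of $\phi:D\to\mathbb F_p$ for which this holds. It is closed under products, scalar multiples, $R$ and $B$. It contains $1$, $1+j$ and $B(1+j)=\delta_0-\delta_1$. We do not assume that $M$ is closed under sums.

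(a) If $c+j\in M$, then $M$ contains
$$RB\big((\delta_0-\delta_1)\cdot B(c+j)\big)=RB(c\delta_0+\delta_1)=R(c-j)=c+1+j.$$
So $M$ contains all polynomials of degree at most one. It therefore contains the indicator $\prod_{c\notin S}(j-c)^{p-1}$ of every subset $S\subseteq D$.

(b) Let $a\in\mathbb F_p$. Multiplying $1-aj$ by the indicator of $\{0,p-1\}$ gives $\delta_0+a\delta_*\in M$. Applying $RB$ gives $1+a\delta_0\in M$.

(c) By (a), $M$ contains $B(1-\delta_1)=\delta_0+j$. Multiplying by the functions in (b) gives $b\delta_0+j\in M$ for every $b\in\mathbb F_p$. For $1\le c\le p-1$ it follows that
$$(b\delta_0+j)\,\frac{(j-1)\cdots(j-c+1)}{c!}=(-1)^{c-1}\frac bc\,\delta_0+\binom jc\in M.$$
For $b\ne0$, apply $B$ and rescale to get $1-(c/b)\delta_c\in M$.

So $1+a\delta_c\in M$ for all $a\in\mathbb F_p$ and $c\in D$. Every function $D\to\mathbb F_p$ is a product of such functions. This proves Step 3.

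Applying Step 3 to $\phi(j)=(-1)^j$ shows that $W$ contains $j\mapsto(-1)^j$. Lemma 3.2 with $\lambda=-1$ proves Theorem A for odd $q$. ∎

**Remark.** The Latin square obtained is $x+y=2z$. Thus $e_x\otimes e_y\mapsto e_{(x+y)/2}$ is an intertwiner. For prime $q$ this proves the capture conjecture of [Ma], which asks for an intertwiner sending $e_0\otimes e_1$ to some $e_z$ with $z\ne0,1$.

## 5. Proof of Theorem A in characteristic two

We use Stickelberger's theorem in the following standard form, valid for every $p$ [BEW, Chapter 11].

Let $\mathrm{wt}(j)$ be the base-$p$ digit sum of the least nonnegative residue of $j$ modulo $q-1$. Let $v$ be the valuation of $\mathcal O$ with $v(p)=1$, extended to the algebraic numbers. Let $\psi$ be a nontrivial additive character of $\mathbb F$. For $1\le j,k\le q-2$ put
$$G(k)=\sum_{x\ne0}\omega(x)^{-k}\psi(x),\qquad \mathcal J(j,k)=\sum_{x\ne0,1}\omega(x)^{-j}\omega(1-x)^{-k}.$$
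Then
$$v(G(k))=\frac{\mathrm{wt}(k)}{p-1},\qquad v(\mathcal J(j,k))=\frac{\mathrm{wt}(j)+\mathrm{wt}(k)-\mathrm{wt}(j+k)}{p-1},\tag{5.1}$$
the second formula holding when $j+k\not\equiv0\pmod{q-1}$.

**Lemma 5.1.** *Let $k\in\mathcal K\setminus\{0,q-1\}$ and $l\ge0$. Then $W$ contains the indicator of*
$$N_l(k)=\{1\le j\le q-2:\ v(\mathcal J(j,k))=l\}.$$

*Proof.* For $1\le j\le q-2$, the functions
$$\varepsilon_j=\frac{\omega(s)^j\omega(t)^{q-1-j}}{q-1}\in\Lambda$$
reduce to $-\langle\delta_j\rangle$. Their sum is
$$\varepsilon=[x=y]-[x=y=z]-\frac{[x\ne z][y\ne z]}{q-1},$$
which lies in $T$ by Lemma 2.1. By (3.2) and a permutation of the variables, so does $h=\omega(t-s)^{q-1-k}\omega(t)^k$.

We claim that $h*\varepsilon_j=\mathcal J(j,k)\,\varepsilon_j$. This amounts to
$$\sum_{w\ne0,s}\omega(w-s)^{-k}\omega(w)^{k+j}=\mathcal J(j,k)\,\omega(s)^j.$$
For $s\ne0$, substitute $w=s/x$. For $s=0$, both sides vanish.

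Multiplying $\varepsilon$ repeatedly by $h$, we get $\sum_jP(\mathcal J(j,k))\,\varepsilon_j\in\mathcal I$ for every complex polynomial $P$. By interpolation, $\sum_{j\in N_l(k)}\varepsilon_j\in\mathcal I\cap\Lambda=T$. Now reduce modulo $p$. ∎

Let $p=2$. Then $d\ge3$ is odd. Let $m$ be the order of $2$ modulo $d$, so that $m\ge2$ and $m\mid n$.

A shift by $i$ positions fixes every element of $\mathcal K$ exactly when $2^i|E|\equiv|E|\pmod{q-1}$, that is, when $m\mid i$. Since $\mathcal K$ is invariant under shifts, it follows that
$$k_r=k_{r'}\text{ for all }k\in\mathcal K\iff r\equiv r'\pmod m.\tag{5.2}$$
Moreover $\mathcal K$ is closed under $k\mapsto q-1-k$, which complements all digits. So if $r\not\equiv r'\pmod m$, some $k\in\mathcal K$ has $k_r=1$ and $k_{r'}=0$.

Fix $r\in\{0,\dots,m-1\}$. Let $Q_r$ be the set of $j$ whose nonzero digits all lie at positions congruent to $r$ modulo $m$.

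For $k\in\mathcal K$, the function $RB\delta_{q-1-k}\in W$ is the indicator of $\{j:j_i\le k_i\text{ for all }i\}$. Multiplying these functions over all $k\in\mathcal K$ with $k_r=1$ gives $1_{Q_r}\in W$.

Choose $k\in\mathcal K$ with $k_r=1$ and $k_{r+1}=0$. By (5.2), $k_i=1$ and $k_{i+1}=0$ for every $i\equiv r\pmod m$. Let $0\ne j\in Q_r$. Adding $j$ to $k$ modulo $q-1$ moves the digit $1$ of $k$ from position $i$ to position $i+1$, for each $i$ with $j_i=1$, and changes nothing else. So $j+k\not\equiv0$ and $\mathrm{wt}(j+k)=\mathrm{wt}(k)$. By (5.1),
$$v(\mathcal J(j,k))=\mathrm{wt}(j).$$

For $c\in\mathbb F$, Lemma 5.1 shows that $W$ contains
$$\delta_0+\sum_{l\ge1}c^l\,1_{Q_r}1_{N_l(k)}.$$
By the valuation just computed, this is the product function with factor $\delta_0+c\delta_1$ at positions congruent to $r$, and $\delta_0$ elsewhere. Its binomial transform is
$$j\longmapsto\prod_{i\equiv r\ (\mathrm{mod}\ m)}(1+c)^{j_i}.$$

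Pick $\lambda\in\mathbb F_{2^m}\setminus\{0,1\}$ and take $c=1+\lambda^{2^r}$. Then $1+c=\lambda^{2^i}$ for every $i\equiv r\pmod m$. Multiplying the resulting functions over $r=0,\dots,m-1$ shows that $W$ contains
$$j\longmapsto\prod_i\lambda^{2^ij_i}=\lambda^j.$$
Lemma 3.2 completes the proof of Theorem A. ∎

## 6. Proofs of Theorem B and Corollary C

Let $S\subseteq\mathbb F_q^\times$ be a union of cosets of a proper subgroup $E$. Put $A(x,y)=[x-y\in S]$ and $\theta(t)=\sum_{s\in S}\psi(ts)$.

**Lemma 6.1.** *If $\theta$ takes different values on different cosets of $E$ in $\mathbb F_q^\times$, then $\mathrm{Cay}(\mathbb F_q,S)$ has no quantum symmetry.*

*Proof.* The vectors $x\mapsto\psi(-tx)$ form a common eigenbasis of $A$, $J$ and all $A_C$. The eigenvalue of $A$ is $\theta(t)$. By hypothesis, the joint eigenspaces of $A$ and $J$ correspond to $\{0\}$ and the cosets of $E$. Each $A_C$ is scalar on each of these spaces, so it is a polynomial in $A$ and $J$. Every magic unitary commutes with $J$, so Theorem A applies. ∎

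*Proof of Theorem B(1).* This reduction follows [BBC, Lemma 4.1]. A transitive group of prime degree $p$ contains a $p$-cycle. So the digraph is $\mathrm{Cay}(\mathbb F_p,S)$ with $\emptyset\ne S\subsetneq\mathbb F_p^\times$, and $E=\{a:aS=S\}$ is a proper subgroup.

The primitive $p$-th roots of unity are linearly independent over $\mathbb Q$. So for $t,t'\ne0$, the equality $\theta(t)=\theta(t')$ forces $tS=t'S$, and hence $tE=t'E$. Apply Lemma 6.1. ∎

*Proof of Theorem B(2).* For Paley graphs and tournaments, $d=2$ and the two coset matrices are $A$ and $J-I-A$. So Theorem A applies directly.

For general $d\mid p-1$, put $\kappa=|E|$. For $t\ne0$,
$$d\,\theta(t)=-1+\sum_{a=1}^{d-1}\omega(t)^{a\kappa}G(a\kappa).$$
Every digit of $a\kappa$ equals $a(p-1)/d$, so $v(G(a\kappa))=na/d$ by (5.1). If $tE\ne t'E$, then $\omega(t)^\kappa-\omega(t')^\kappa$ is a unit of $\mathcal O$. In the expansion of $d(\theta(t)-\theta(t'))$, the term $a=1$ therefore has strictly smaller valuation than all the others. So $\theta(t)\ne\theta(t')$, and Lemma 6.1 applies. ∎

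*Proof of Corollary C.* Let $u$ be the magic unitary of $\mathbb G$. By hypothesis, some character of $C(\mathbb G)$ sends $u$ to the matrix of a $p$-cycle. Label the points so that this cycle is $x\mapsto x+1$. Then every scalar matrix commuting with $u$ is circulant.

These matrices include $I$ and $J$, and they are closed under the entrywise product $\Delta^*(A\otimes A')\Delta$. Suppose that $\mathbb G$ is not doubly transitive. Then one of them is nonconstant off the diagonal. Applying a polynomial entrywise, and multiplying entrywise by $J-I$, we obtain the adjacency matrix of a circulant digraph that is neither complete nor empty.

By Theorem B(1), $\mathbb G$ is a classical group. It preserves a cyclotomic scheme with $d\ge2$, by the proof of that theorem. So it lies in $\mathrm{AGL}(1,p)$ by the Carlitz–McConnel theorem. ∎

## 7. Proof of Theorem D

For finite-dimensional quantum isomorphisms, the next lemma follows from the classification of Musto, Reutter and Verdon [MRV]. We give a direct proof that covers arbitrary $C^*$-algebras.

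**Lemma 7.1.** *Suppose that a graph $X$ has no quantum symmetry, and that $Y$ is quantum isomorphic but not isomorphic to $X$. Then for some $m\ge2$ there is a subgroup $L\le\mathrm{Aut}(X)$ of order $m^2$ all of whose orbit lengths divide $m$.*

*Proof.* Let $A_XP=PA_Y$. Represent the $C^*$-algebra generated by the $P_{xy}$ irreducibly on a Hilbert space $H$. On the Hilbert–Schmidt operators on $H$, define
$$Q_{xx'}(\xi)=\sum_yP_{xy}\,\xi\,P_{x'y}.$$
Then $Q$ is a magic unitary. It commutes with $A_X$, because the $(x,x')$ entries of $A_XQ$ and $QA_X$ both send $\xi$ to $\sum_{y,y'}A_Y(y,y')P_{xy}\xi P_{x'y'}$.

The entries of $Q$ therefore commute. So the Hilbert–Schmidt space is the direct sum, over $g\in\mathrm{Aut}(X)$, of the spaces
$$H_g=\{\xi:Q_{xx'}\xi=[x=gx']\,\xi\ \ \forall x,x'\}=\{\xi:P_{gx,y}\,\xi=\xi P_{xy}\ \ \forall x,y\}.$$
To see that the first space lies in the second, multiply $\xi=\sum_yP_{gx,y}\xi P_{xy}$ on the left by $P_{gx,y}$, and separately on the right by $P_{xy}$. The reverse inclusion follows by substitution.

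For $\xi,\eta\in H_g$, the operators $\eta^*\xi$ and $\xi\eta^*$ commute with all $P_{xy}$, so they are scalars. Hence each nonzero $H_g$ is spanned by a unitary. This unitary is Hilbert–Schmidt, so $m=\dim H$ is finite.

Since $H_gH_{g'}\subseteq H_{gg'}$, the set $L=\{g:H_g\ne0\}$ is a subgroup. Counting dimensions gives $|L|=m^2$. If $m=1$, then $P$ is an isomorphism; so $m\ge2$.

Let $\Omega$ be an orbit of $L$. Choose $y$ such that the projection $\sum_{x\in\Omega}P_{xy}$ is nonzero. It commutes with every $H_g$, hence with every operator on $H$, so it equals $1$. Its $|\Omega|$ summands are unitarily equivalent. Thus $|\Omega|$ divides $m$. ∎

*Proof of Theorem D.* For complete and empty graphs, the claim follows from $PJ=JP$. In the other cases, $X$ has vertex set $\mathbb F_q$ with $q=p^n$ odd. It has no quantum symmetry by Theorem B. By §6 and the Carlitz–McConnel theorem, $\mathrm{Aut}(X)$ lies in the group $\mathrm{A\Gamma L}(1,q)$ of maps $x\mapsto ax^{p^i}+b$, which has order $q(q-1)n$.

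Suppose that $Y$ is a counterexample, and take $L$ and $m$ from Lemma 7.1. Let $L_1=L\cap\mathrm{AGL}(1,q)$, so that $[L:L_1]\le n$. Let $U\le\mathbb F_q$ be the group of translations in $L$. If $U=\mathbb F_q$, then $q\mid m$, so $q^2\mid q(q-1)n$. This is impossible, so $U\ne\mathbb F_q$.

We claim that $L_1$ has a regular orbit. This is clear if $L_1=U$. Otherwise, since $L_1/U$ is cyclic, $L_1=U\langle g\rangle$ for some $g$ fixing a point $z$. Every element of $L_1\setminus U$ has the form $x\mapsto z+a(x-z)+b$, with $a\ne1$, $aU=U$ and $b\in U$. Since $(1-a)U=U$, its fixed point $z+b/(1-a)$ lies in $z+U$. So the points outside $z+U$ have trivial stabilizer in $L_1$.

It follows that $|L_1|\le m$. Hence $m^2=|L|\le nm$, and $2\le m\le n$.

Every point stabilizer in $L$ has order at least $m$. A nonidentity map $x\mapsto ax^{p^i}+b$ fixes at most one point if $i=0$, and at most $p^{\gcd(i,n)}\le\sqrt q$ points if $0<i<n$. Counting pairs $(g,x)$ with $1\ne g\in L$ and $gx=x$ gives
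$$q(m-1)\le(m^2-1)\sqrt q.$$
Thus $p^n\le(m+1)^2\le(n+1)^2$. Since $p$ is odd and $n\ge2$, this forces $q=9$.

For $X=P_9$, the relations $AJ=4J$ and $A^2=2I-A+2J$ pass from $A_X$ to $A_Y$ through $P$. So $Y$ is strongly regular with parameters $(9,4,1,2)$. It is classical that $P_9$ is the only such graph [BvM]. This contradicts the choice of $Y$. ∎
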